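\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ques}[thm]{Question}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\CML}{\operatorname{CM}^{\bL}}
\newcommand{\sCML}{\underline{\operatorname{CM}}^{\bL}}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
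\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Cluster tilting on Geigle--Lenzing projective spaces]{Cluster tilting on Geigle--Lenzing projective spaces via reduction modulo regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the conjecture of Herschend--Iyama--Minamoto--Oppermann that a Fano Geigle--Lenzing projective space of dimension $d$ is $d$-CM finite, $d$-VB finite and derived equivalent to a $d$-representation infinite algebra.

First, by reduction to a three-dimensional isolated singularity, we give for every $d\ge2$ a Fano space with none of these properties. Next, we lift cluster tilting subcategories along the regular sequence defining the space. This gives further planes, and infinitely many spaces in each even dimension $d\ge4$, with no $d$-cluster tilting subcategory of vector bundles. Finally, we prove numerical obstructions in terms of the weights. They give infinitely many counterexamples in each dimension $d\ge3$, and they determine exactly which Fano spaces with all weights equal to two are $d$-CM finite.
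\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
For the weighted projective lines of Geigle and Lenzing \cite{GL}, three conditions coincide: the anticanonical degree is positive, there are finitely many indecomposable vector bundles up to twist, and the derived category is that of a tame hereditary algebra. Herschend--Iyama--Minamoto--Oppermann \cite{HIMO} introduced {\it Geigle--Lenzing projective spaces} in order to carry this picture over to higher Auslander--Reiten theory. In dimension $d$, finiteness is measured by $d$-cluster tilting subcategories, and hereditary algebras are replaced by the $d$-representation infinite algebras of \cite{HIO}.

\begin{setup}\label{setup}
Throughout the paper, we fix the following data.
\begin{enumerate}
\item Integers $d\ge2$, $n\ge d+2$ and $m:=n-d-1$, and {\it weights} $p_1,\dots,p_n\ge2$.
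\item A complex $m\times n$ matrix $(\lambda_{ai})$ all of whose maximal minors are non-zero, and
\[S:=\bC[X_1,\dots,X_n],\qquad f_a:=\sum_i\lambda_{ai}X_i^{p_i},\qquad R:=S/(f_1,\dots,f_m).\]
\item The abelian group $\bL:=\langle x_1,\dots,x_n,c\rangle/(p_ix_i-c)$ and its element $\omega:=mc-\sum_ix_i$. We grade $S$ and $R$ by $\deg X_i=x_i$.
\item The Geigle--Lenzing projective space $\bX:=[(\Spec R\setminus\{0\})/\Spec\bC[\bL]]$. It is called {\it Fano} if $\sum_i1/p_i>m$.
\end{enumerate}
\end{setup}

The following is conjectured in the introduction of \cite{HIMO}. For the terminology, see Definition \ref{def CT}.

\begin{conj}\label{conj}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\bX$ is Fano.
\item[(b)] $(R,\bL)$ is $d$-CM finite.
\item[(c)] $\bX$ is $d$-VB finite.
\item[(d)] $\bX$ is derived equivalent to a $d$-representation infinite algebra.
\end{enumerate}
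\end{conj}

Several families supporting the conjecture are constructed in \cite{HIMO}. For instance, (b) holds when $n=d+2$ and the weights include $(2,2)$, $(2,3,5)$ or $(3,3,5,5)$.

On the other hand, Enomoto \cite{En} recently compared modifying modules over a Gorenstein ring with those over its quotient by a regular sequence. His method is to reduce to a three-dimensional isolated singularity and to return by Nakayama's lemma. The ring $R$ lies in the middle of a chain of such quotients: it is a quotient of $S$, and it has three-dimensional quotients of the same kind. We move along this chain in both directions, and show that (a) implies none of (b), (c) and (d).

\begin{nota}
We put
\[N:=\operatorname{lcm}(p_1,\dots,p_n),\qquad \kappa:=N\Big(\sum_i\frac1{p_i}-m\Big)\in\bZ.\]
Thus $N\omega=-\kappa c$, and $\bX$ is Fano if and only if $\kappa\ge1$.
\end{nota}

\subsection{Reduction for modifying modules}
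Our first result gives a counterexample in each dimension.

\begin{thm}[= Theorem \ref{coprime}, Example \ref{sylvester}]\label{intro coprime}
Assume that $n=d+2$, that the weights are pairwise coprime and that $\kappa=1$. Then $\bX$ is Fano, neither $\CML R$ nor $\vect\bX$ has a $d$-cluster tilting subcategory, and $\bX$ has no $d$-tilting object. Such weights exist for every $d\ge2$. In particular, Conjecture \ref{conj} is false for every $d\ge2$.
\end{thm}

The first example is the plane with weights $(2,3,7,41)$. The proof rests on the freeness of all modifying $R$-modules. This freeness is not new: it is due to Dao \cite{Dao} for $d=2$, and it also follows from \v{C}esnavi\v{c}ius' theorem \cite{Ces} for $d\ge3$. We deduce the latter case from the former by the method of \cite{En}.

\subsection{Ascent for cluster tilting subcategories}
For general weights, cluster tilting controls only the part of $\Ext^*_R(M,M)$ with degrees in $\bZ\omega$, and the results of \cite{Dao,Ces} no longer apply. We show that this part is still enough to lift the whole subcategory along $f_1,\dots,f_m$, and that the lift leads to a contradiction.

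\begin{thm}[= Theorem \ref{even}]\label{intro even}
Assume that $\kappa=1$ and that one of the following holds.
\begin{enumerate}
\item $d$ is even and $d\ge4$.
\item $d=2$, $n=4$, and one weight is coprime to the other three.
\end{enumerate}
Then $\vect\bX$ has no $d$-cluster tilting subcategory. In particular, {\rm(b)} and {\rm(c)} fail, and $\bX$ has no $d$-tilting bundle.
\end{thm}

Case (1) contains infinitely many weight sequences for each such $d$. Case (2) contains $(3,3,5,7)$, which should be compared with the positive result for $(3,3,5,5)$.

\subsection{Numerical obstructions}
The obstructions to lifting along $f_1,\dots,f_m$ are the Eisenbud operators. Their products give conditions for arbitrary weights.

\begin{thm}[= Theorem \ref{CM bound}, Theorem \ref{tilting bound}]\label{intro bound}
Assume that $\bX$ is Fano.
\begin{enumerate}
\item If $\CML R$ has a $d$-cluster tilting subcategory, then $2\kappa\ge d$.
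\item If $\bX$ has a $d$-tilting object, then
\[\sum_i\Big\lceil\frac{j}{p_i}\Big\rceil-jm\ \ge\ \frac d2\]
for every $j\ge1$ such that fewer than $m$ of the weights divide $j-1$. In particular, $2\kappa\ge d$.
\end{enumerate}
\end{thm}

The bound in (1) is sharp.

\begin{cor}[= Corollary \ref{weights two}]
Assume that all weights are $2$ and that $\bX$ is Fano, that is, $n\le2d+1$. Then $(R,\bL)$ is $d$-CM finite if and only if $2n\le3d+4$.
\end{cor}

We do not decide whether (b), (c) and (d) are equivalent to one another. Questions of this kind are collected in subsection \ref{problems}.

\subsection*{Conventions}
For the data in Setup \ref{setup}, we denote by
\begin{itemize}
\item $\mm$ the ideal $(X_1,\dots,X_n)$ of $R$,
\item $\delta:\bL\to\mathbb{Q}$ the homomorphism with $\delta(x_i)=1/p_i$,
\item $\CML R$ the category of $\bL$-graded maximal Cohen--Macaulay (CM) modules, and $\sCML R$ its stable category,
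\item $\vect\bX$ the category of vector bundles on $\bX$,
\item $\widetilde M$ the sheaf associated with a graded module $M$, and $\Gamma_*(E):=\bigoplus_{x\in\bL}H^0(\bX,E(x))$.
\end{itemize}
For graded modules, $\Ext^i_R$ is taken in the graded category. A reflexive module over a Gorenstein normal domain is {\it modifying} if its (ungraded) endomorphism ring is CM. We write $D$ for the $\bC$-dual and NAK for Nakayama's lemma.

\section{Preliminaries}
\subsection{Geigle--Lenzing projective spaces}
We use the following facts from \cite{HIMO}. The ring $R$ is a complete intersection of dimension $d+1$, and it is singular exactly at $\mm$. If $x=\sum r_ix_i+ac$ with $0\le r_i<p_i$, then
\begin{equation}\label{normal form}
R_x=X_1^{r_1}\cdots X_n^{r_n}R_{ac},
\end{equation}
which is zero for $a<0$ and one-dimensional for $a=0$. The stack $\bX$ is a smooth proper Deligne--Mumford stack of dimension $d$. We have $H^i(\bX,\cO(x))=0$ for $0<i<d$, and Serre duality reads
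\[\Ext^i_\bX(E,F)\cong D\Ext^{d-i}_\bX(F,E(\omega)).\]

\begin{lem}\label{compare}
Let $M,M'$ be finitely generated graded $R$-modules, and suppose that $M'$ has depth at least $s$ at $\mm$. Then $\Ext^i_R(M,M')\to\Ext^i_\bX(\widetilde M,\widetilde{M'})$ is injective for $i\le s-1$ and bijective for $i\le s-2$.
\end{lem}
\begin{proof}
Apply $\RHom_R(M,-)$ to the triangle $\mathbf{R}\Gamma_\mm M'\to M'\to\mathbf{R}\Gamma_*\widetilde{M'}$, whose first term lies in degrees $\ge s$.
\end{proof}

In particular, $\CML R$ is a full subcategory of $\vect\bX$, and the two categories have the same $\Ext^i$ for $i<d$. Since $R$ is singular, $\CML R$ contains a non-free module.

\subsection{Cluster tilting subcategories and tilting objects}
\begin{dfn}\label{def CT}
Let $\mathcal C$ be $\CML R$ or $\vect\bX$.
\begin{enumerate}
\item A functorially finite, generating and cogenerating subcategory $\cU\subseteq\mathcal C$ is {\it $d$-cluster tilting} if
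\begin{align*}
\cU&=\{E\in\mathcal C\mid\Ext^i(\cU,E)=0\text{ for }0<i<d\}\\
&=\{E\in\mathcal C\mid\Ext^i(E,\cU)=0\text{ for }0<i<d\}.
\end{align*}
\item $(R,\bL)$ is {\it $d$-CM finite} (resp.\ $\bX$ is {\it $d$-VB finite}) if $\CML R$ (resp.\ $\vect\bX$) has a $d$-cluster tilting subcategory with finitely many indecomposables up to degree shift.
\item A tilting object $T\in\D^b(\coh\bX)$ is {\it $d$-tilting} if $\End(T)$ has global dimension at most $d$.
\item A vector bundle $E$ is {\it $\omega$-rigid} if $\Ext^i_\bX(E,E(j\omega))=0$ for $0<i<d$ and all $j\in\bZ$.
\end{enumerate}
\end{dfn}

A $d$-representation infinite algebra has global dimension $d$. Hence condition (d) implies that $\bX$ has a $d$-tilting object.

\begin{prop}[\cite{HIMO}]\label{HIMO facts}
The following statements hold.
\begin{enumerate}
\item A $d$-cluster tilting subcategory of $\CML R$ is $d$-cluster tilting in $\vect\bX$.
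\item If $V$ is a $d$-tilting bundle, then $\operatorname{add}\{V(j\omega)\mid j\in\bZ\}$ is $d$-cluster tilting in $\vect\bX$.
\item If at least $3(n-d)-4$ weights are equal to $2$, then $(R,\bL)$ is $d$-CM finite.
\item If $n=d+2$, then $\sCML R$ is equivalent to the bounded derived category of $\bigotimes_i\bC A_{p_i-1}$, where $\bC A_{p-1}$ is the path algebra of type $A_{p-1}$ (see also \cite{FU}). Its Serre functor is $(\omega)[d]$, and $(c)\cong[2]$.
\end{enumerate}
\end{prop}

The next two lemmas are standard.

\begin{lem}\label{omega closed}
Let $\cU$ be $d$-cluster tilting in $\CML R$ or $\vect\bX$. Then $\cU(\omega)=\cU$, and hence every object of $\cU$ is $\omega$-rigid.
\end{lem}
\begin{proof}
For $U\in\cU$ and $0<i<d$, Serre duality gives $\Ext^i(\cU,U(\omega))=0$ and $\Ext^i(U(-\omega),\cU)=0$.
\end{proof}

\begin{lem}\label{tilting vanishing}
Let $T$ be a $d$-tilting object. Then $\RHom(T,T(-j\omega))$ lies in degrees $\le0$ for $j\ge0$, and $\RHom(T,T(j\omega))$ lies in degrees $\ge d$ for $j\ge1$.
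\end{lem}
\begin{proof}
Let $A:=\End(T)$. Comparing Serre functors, we see that $(-\omega)$ corresponds to $\RHom_A(DA,-)[d]$. This functor preserves complexes in degrees $\le0$, because $DA$ has projective dimension at most $d$. This proves the first assertion, and the second is its Serre dual.
\end{proof}

\subsection{Eisenbud operators}
Let $I:=(f_1,\dots,f_m)\subseteq S$, and let $\bX'\supseteq\bX$ be the stack defined by $S/I^2$ in the same way as $\bX$. The ideal of $\bX$ in $\bX'$ is $\cO(-c)^m$, with basis $f_1,\dots,f_m$.

We recall Eisenbud's construction \cite{Eis}. Let $(V_\bullet,\partial)$ be a complex in $\vect\bX$. Suppose that we are given bundles $V_i'$ on $\bX'$ lifting $V_i$ and maps $\partial'$ lifting $\partial$. Then there are unique maps $t_a:V_i\to V_{i-2}(-c)$ with
\[\partial'^2=\sum_af_at_a.\]
They are chain maps, since $\partial'$ commutes with $\partial'^2$.

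\begin{lem}\label{homotopy}
Let $g:V_\bullet\to W_\bullet$ be a chain map between two complexes with such lifts. If every $g_i$ lifts to $\bX'$, then $gt_a$ and $t_ag$ are homotopic.
\end{lem}
\begin{proof}
For lifts $g'$, write $g'\partial'-\partial'g'=\sum_af_ah_a$. Then $g'\partial'^2-\partial'^2g'=\sum_af_a(h_a\partial+\partial h_a)$. Now compare the coefficients of $f_a$.
\end{proof}

The same construction on a graded free resolution of a module $M$ gives classes
\[\chi_a(M)\in\Ext^2_R(M,M(-c)).\]
They commute with each other and are natural in $M$. By Gulliksen's theorem, $\bigoplus_{i,x}\Ext^i_R(M,\bC(x))$ is finitely generated over $\bC[\chi_1,\dots,\chi_m]$, which acts by composition with these classes \cite{Gul,AB}.

\begin{lem}\label{non-nilpotent}
Let $M\in\CML R$ be non-free and let $r\ge1$. Then some monomial of degree $r$ in the $\chi_a(M)$ is non-zero in $\Ext^{2r}_R(M,M(-rc))$.
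\end{lem}
\begin{proof}
Otherwise $\bigoplus_{i,x}\Ext^i_R(M,\bC(x))$ is finite-dimensional. Then $M$ is CM of finite projective dimension, and hence free.
\end{proof}

\section{Reduction for modifying modules}
\subsection{Reduction to dimension three}
The following lemma is a special case of results in \cite[Sections 3 and 4]{En}. We include the proof because our rings are not complete.

\begin{lem}\label{reduction}
Let $A$ be a Gorenstein local isolated singularity of dimension at least $4$, and let $t$ be a regular element such that $\overline A:=A/tA$ is an isolated singularity. Let $M$ be a reflexive $A$-module which is locally free on the punctured spectrum. Put $\overline M:=M/tM$, and let $\overline M^{**}$ be its double $\overline A$-dual.
\begin{enumerate}
\item If $M$ is modifying, then so is $\overline M^{**}$.
\item If $\overline M^{**}$ is free, then so is $M$.
\end{enumerate}
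\end{lem}
\begin{proof}
(1) The natural map $\End_A(M)/t\End_A(M)\to\End_{\overline A}(\overline M^{**})$ is bijective on the punctured spectrum. The source is CM and the target has depth at least $2$. Hence the map is bijective.

(2) The map $\overline M\to\overline M^{**}$ is injective, and its cokernel $C$ has finite length. Since $\dim\overline A\ge3$, we have $\Ext^2_{\overline A}(C,\overline A)=0$. Therefore
\[\Ext^1_A(M,\overline A)=\Ext^1_{\overline A}(\overline M,\overline A)=0.\]
Thus $t$ acts surjectively on $\Ext^1_A(M,A)$, which vanishes by NAK. It follows that $M^*/tM^*\cong\Hom_{\overline A}(\overline M,\overline A)$ is free, where $M^*:=\Hom_A(M,A)$. As $t$ is regular on $M^*$, the module $M^*$ is free, and so is $M$.
\end{proof}

\begin{prop}[{\cite[Theorem 3.1]{Dao}; see also \cite[Section 2]{IW}}]\label{Dao}
Let $A$ be the quotient of a four-dimensional regular local ring containing a field by one equation. If $A$ is a $\mathbb{Q}$-factorial isolated singularity, then every modifying $A$-module is free.
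\end{prop}

We apply this to the following ring, whose factoriality is classical.

\begin{lem}\label{factorial}
If $p_1,\dots,p_4$ are pairwise coprime, then $B:=\bC[X_1,\dots,X_4]/(\sum_iX_i^{p_i})$ is factorial.
\end{lem}
\begin{proof}
Each $X_i$ is a prime element of $B$. By Nagata's criterion, it suffices to treat $B':=B[(X_1X_2X_3X_4)^{-1}]$. The grading group of $B$ is isomorphic to $\bZ$, and $B'$ has a unit in every degree. So $B'$ is a Laurent polynomial ring over $B_0'$. Finally, $B_0'$ is the coordinate ring of the complement of four lines in $\mathbb P^2$, which is factorial.
\end{proof}

\subsection{Pairwise coprime weights}
\begin{thm}\label{coprime}
Assume that $n=d+2$, that the weights are pairwise coprime and that $\kappa=1$. Then the following statements hold.
\begin{enumerate}
\item Every $\omega$-rigid bundle is a direct sum of line bundles $\cO(j\omega)$.
\item Neither $\CML R$ nor $\vect\bX$ has a $d$-cluster tilting subcategory.
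\item $\bX$ has no $d$-tilting object.
\end{enumerate}
\end{thm}
\begin{proof}
Since the weights are pairwise coprime, $\delta$ identifies $\bL$ with $\frac1N\bZ$. Since $\delta(\omega)=-1/N$, we have $\bL=\bZ\omega$.

(1) Let $E$ be $\omega$-rigid and put $M:=\Gamma_*(E)$. For $0<i<d$, we have
\[H^{i+1}_\mm(\End_R(M))=\bigoplus_{j\in\bZ}\Ext^i_\bX(E,E(j\omega))=0.\]
Hence $M_\mm$ is a modifying $R_\mm$-module, and it is locally free on the punctured spectrum. The elements $X_n,\dots,X_5$ form a regular sequence, and all successive quotients are isolated singularities. After rescaling the variables, the last quotient is the localization at the origin of the ring $B$ in Lemma \ref{factorial}.

Applying Lemma \ref{reduction}(1) repeatedly, we obtain a modifying module over this last quotient. It is free by Proposition \ref{Dao}. Applying Lemma \ref{reduction}(2) in the reverse order, we see that $M_\mm$ is free. Thus $M$ is a graded free module.

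(2) By Lemma \ref{omega closed} and (1), such a subcategory $\cU$ consists of sums of line bundles. A non-free $M\in\CML R$ then satisfies $\Ext^i(\cU,M)=0$ for $0<i<d$, but does not belong to $\cU$. This is a contradiction.

(3) Suppose that $T$ is $d$-tilting.

\medskip{\it Step 1: $T$ is a shift of a vector bundle.}
Let $\mathcal H^b$ be the top non-zero cohomology sheaf of $\mathbf{R}\mathcal{H}om(T,T)$. By Serre vanishing,
\[H^0(\mathcal H^b(-j\omega))=\Hom(T,T(-j\omega)[b])\quad\text{for }j\gg0.\]
Since $\bL=\bZ\omega$, this space is non-zero for infinitely many $j>0$. So $b\le0$ by Lemma \ref{tilting vanishing}.

If a minimal free complex over a local ring has amplitude $\ell$, then its endomorphism complex has non-zero cohomology in degree $\ell$. Thus $T$ is locally a shift of a vector bundle. As $\Spec R\setminus\{0\}$ is connected, we may assume that $T\in\vect\bX$.

\medskip{\it Step 2: the contradiction.}
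By Lemma \ref{tilting vanishing}, $T$ is $\omega$-rigid, so it is a sum of line bundles by (1). If $\cO(a\omega)$ and $\cO(b\omega)$ are summands with $a<b$, then $\Ext^d(T,T(-(b-a-1)\omega))$ contains $H^d(\cO(\omega))\ne0$. This contradicts Lemma \ref{tilting vanishing}. Hence all summands of $T$ are isomorphic, and $\D^b(\coh\bX)$ is equivalent to the derived category of $\bC$. But the Serre functor $(\omega)[d]$ is not the identity.
\end{proof}

\section{Ascent for cluster tilting subcategories}
\begin{setup}
In this section, we assume that $\kappa=1$. Thus $c=-N\omega$.
\end{setup}

\subsection{Lifting along the defining equations}
We first show that a cluster tilting subcategory cannot lift to $\bX'$ when $d$ is even.

\begin{prop}\label{no lift}
Assume that $d$ is even, and let $\cU$ be $d$-cluster tilting in $\vect\bX$. Then some object of $\cU$ does not lift to a vector bundle on $\bX'$.
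\end{prop}
\begin{proof}
Suppose that every object lifts. Take a non-free $M\in\CML R$ and put $E:=\widetilde M$.

\medskip{\it Step 1: a short resolution which lifts.}
Taking successive right $\cU$-approximations, we obtain an exact sequence
\[0\to U_{d-1}\to\cdots\to U_0\to E\to0\]
with $U_i\in\cU$. Indeed, the approximations are surjective, and dimension shifting gives $\Ext^i(\cU,U_{d-1})=0$ for $0<i<d$.

Choose lifts $U_i'$. The obstruction to lifting the differential $U_i\to U_{i-1}$ lies in $\Ext^1(U_i,U_{i-1}(-c))^m$. This space is zero by Lemma \ref{omega closed}, because $c\in\bZ\omega$. We therefore obtain chain maps $t_a$ on $U_\bullet$. Any product of $d/2$ of them lowers the homological degree by $d$, and so it is zero.

\medskip{\it Step 2: comparison with a free resolution.}
For $e\in\bZ$, let $(-)_{\ge e}$ be the sum of the components of degrees $x$ with $\delta(x)\ge e$. By Serre vanishing, we can choose $e$ such that
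\begin{enumerate}
\item $\Gamma_*(U_\bullet)_{\ge e}$ is a resolution of $M_{\ge e}$, and
\item $H^1(U_i(x-c))=0$ for all $i$ and all $x$ with $\delta(x)\ge e$.
\end{enumerate}
Let $L_\bullet$ be the minimal graded free resolution of $M_{\ge e}$. Its generators have degrees $x$ with $\delta(x)\ge e$. By (1), there is a quasi-isomorphism $g:\widetilde L_\bullet\to U_\bullet$ over $E$. By (2), each $g_i$ lifts to $\bX'$. Lemma \ref{homotopy} and Step 1 now show that every monomial of degree $d/2$ in the $\chi_a(M_{\ge e})$ has zero image in $\Ext^d_\bX(E,E(-\frac d2c))$.

\medskip{\it Step 3: the contradiction.}
By naturality for $M_{\ge e}\to M$, the same holds for the $\chi_a(M)$. Since $M$ has depth $d+1$, the map
\[\Ext^d_R(M,M(-\tfrac d2c))\to\Ext^d_\bX(E,E(-\tfrac d2c))\]
is injective by Lemma \ref{compare}. This contradicts Lemma \ref{non-nilpotent}.
\end{proof}

\subsection{Lifting on planes}
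For $d=2$, the vanishing needed for lifting is not part of $\omega$-rigidity. We obtain it by a graded version of Dao's argument with Hochster's theta invariant \cite{Dao}.

\begin{lem}\label{plane lift}
Assume that $d=2$, $n=4$, and that $p_4$ is coprime to $p_1p_2p_3$. Then every $\omega$-rigid bundle lifts to $\bX'$.
\end{lem}
\begin{proof}
Let $E$ be $\omega$-rigid and put $M:=\Gamma_*(E)$. For $i\ge1$, set
\[e_i:=\sum_{j\in\bZ}\dim_\bC\Ext^i_R(M,M(j\omega)).\]
This number is finite, since $M$ is locally free away from $\mm$. As $M$ has depth at least $2$, Lemma \ref{compare} gives $e_1=0$.

\medskip{\it Step 1: $e_3=0$ and $e_2\le e_4$.}
We use the change of rings sequence
\[\Ext^i_S(M,M(x))\to\Ext^{i-1}_R(M,M(x+c))\to\Ext^{i+1}_R(M,M(x))\to\Ext^{i+1}_S(M,M(x)).\]
The projective dimension of $M$ over $S$ is at most $2$. So the middle map is surjective for $i=2$ and injective for $i=3$. Summing over $x\in\bZ\omega$, we get $e_3\le e_1=0$ and $e_2\le e_4$.

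\medskip{\it Step 2: $e_4=e_3$.}
We identify $\sCML R$ with the graded singularity category. For $i\ge2$, the group $\Ext^i_R(M,M(x))$ can be computed there. Let $\langle-,-\rangle$ be the Euler form, and let $\Phi$ be the action of $(\omega)$ on $K_0(\sCML R)\otimes\bC$. By Proposition \ref{HIMO facts}(4), we have $(N\omega)\cong[-2]$. Hence $\Phi^N=1$ and
\[e_4-e_3=\Big\langle[M],\sum_{j=0}^{N-1}\Phi^j[M]\Big\rangle.\]
The second argument is fixed by $\Phi$.

On the other hand, $\Phi$ is the action of the Serre functor of $\bigotimes_{i=1}^4\bC A_{p_i-1}$. The Serre functor of $\bC A_{p-1}$ has eigenvalues $-\zeta$ with $\zeta^p=1\ne\zeta$. So the eigenvalues of $\Phi$ are the products $\zeta_1\zeta_2\zeta_3\zeta_4$ with $\zeta_i^{p_i}=1\ne\zeta_i$. None of them is $1$, since $p_4$ is coprime to $p_1p_2p_3$. Therefore $e_4=e_3$.

\medskip{\it Step 3: the lift.}
We have shown that $e_2=0$, and in particular $\Ext^2_R(M,M(-c))=0$. This group contains the obstruction to a graded lift of $M$ to $S/I^2$ \cite{ADS}. The sheaf associated with such a lift is a vector bundle on $\bX'$ lifting $E$.
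\end{proof}

We now prove Theorem \ref{intro even}.

\begin{thm}\label{even}
Assume either that $d\ge4$ is even, or that $d=2$, $n=4$ and one weight is coprime to the other three. Then $\vect\bX$ has no $d$-cluster tilting subcategory. In particular, $(R,\bL)$ is not $d$-CM finite, $\bX$ is not $d$-VB finite, and $\bX$ has no $d$-tilting bundle.
\end{thm}
\begin{proof}
Suppose that $\cU$ is $d$-cluster tilting, and let $U\in\cU$. By Lemma \ref{omega closed}, $U$ is $\omega$-rigid. If $d\ge4$, then the obstruction to lifting $U$ to $\bX'$ lies in $\Ext^2(U,U(-c))^m=0$. If $d=2$, then $U$ lifts by Lemma \ref{plane lift}. Both cases contradict Proposition \ref{no lift}. The last sentence follows from Proposition \ref{HIMO facts}(1) and (2).
\end{proof}

\section{Numerical obstructions}
\begin{setup}
In this section, we assume that $\bX$ is Fano.
\end{setup}

\subsection{Cohen--Macaulay modules}
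For hypersurfaces, the following argument is the familiar conflict between periodicity and cluster tilting (compare \cite{Dao,EH}).

\begin{thm}\label{CM bound}
If $\CML R$ has a $d$-cluster tilting subcategory, then $2\kappa\ge d$.
\end{thm}
\begin{proof}
Such a subcategory contains a non-free module $M$, since otherwise it would be all of $\CML R$ by its definition. By Lemma \ref{non-nilpotent},
\[\Ext^{2\kappa}_R(M,M(N\omega))=\Ext^{2\kappa}_R(M,M(-\kappa c))\ne0.\]
As $M$ is $\omega$-rigid and $\kappa\ge1$, this forces $2\kappa\ge d$.
\end{proof}

\begin{cor}\label{weights two}
If all weights are $2$, then $(R,\bL)$ is $d$-CM finite if and only if $2n\le3d+4$.
\end{cor}
\begin{proof}
Here $\kappa=2d+2-n$, so the inequality is equivalent to $2\kappa\ge d$. It is necessary by Theorem \ref{CM bound}, and sufficient by Proposition \ref{HIMO facts}(3).
\end{proof}

\subsection{Tilting objects}
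A tilting object need not come from a CM module, so we work with the diagonal $\Delta:\bX\to\bX\times\bX$ instead. Let $\Theta$ be the tangent bundle of $\bX$.

\begin{prop}\label{HH vanishing}
If $\bX$ has a $d$-tilting object, then $H^b(\bX,(\bigwedge^a\Theta)(j\omega))=0$ whenever $a+b<d$ and $j\ge1$.
\end{prop}
\begin{proof}
Let $T$ be $d$-tilting and put $A:=\End(T)$. The object $T^\vee\boxtimes T$ is tilting on $\bX\times\bX$. The resulting equivalence sends $\Delta_*\cO(x)$ to the complex of $A$-bimodules $\RHom(T,T(x))$. It sends $\Delta_*\cO$ to $A$ and, by Lemma \ref{tilting vanishing}, it sends $\Delta_*\cO(j\omega)$ to a complex in degrees $\ge d$. Thus
\[\Hom(\mathbf{L}\Delta^*\Delta_*\cO,\cO(j\omega)[i])=\Hom(\Delta_*\cO,\Delta_*\cO(j\omega)[i])=0\quad\text{for }i<d.\]

The identity section of the inertia stack is open and closed, so it determines a direct summand of $\mathbf{L}\Delta^*\Delta_*\cO$. The exponential of the Atiyah class identifies this summand with $\bigoplus_a\Omega^a_\bX[a]$. Indeed, this can be checked on \'etale charts, where it is the Hochschild--Kostant--Rosenberg theorem \cite{Cal}; compare \cite{ACH}. The assertion follows.
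\end{proof}

\begin{thm}\label{tilting bound}
Let $j\ge1$, and put
\[q:=\sum_i\lceil j/p_i\rceil-jm,\qquad J:=\{i\mid p_i\text{ divides }j-1\}.\]
If $\bX$ has a $d$-tilting object and $|J|<m$, then $2q\ge d$. In particular, if $\bX$ has a $d$-tilting object, then $2\kappa\ge d$.
\end{thm}
\begin{proof}
We have $q\ge1$ because $\bX$ is Fano. Suppose that $2q<d$.

\medskip{\it Step 1: a cokernel.}
Put $F:=\bigoplus_i\cO(x_i)$ and $Q:=\cO(c)^m$. The Jacobian matrix defines a surjection $F\to Q$. Its kernel $K$ corresponds to the tangent bundle of $\Spec R\setminus\{0\}$, so there is an exact sequence $0\to\cO\to K\to\Theta\to0$. Consider the exact complex
\[0\to{\textstyle\bigwedge^q}K\to{\textstyle\bigwedge^q}F\to{\textstyle\bigwedge^{q-1}}F\otimes Q\to\cdots\to F\otimes\Sym^{q-1}Q\to\Sym^qQ\to0.\]
Apart from the first, its terms are sums of line bundles $\cO(x)$, which have no intermediate cohomology. Since $q<d$, the space $H^q((\bigwedge^qK)(j\omega))$ is the cokernel of
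\begin{equation}\label{jacobian}
H^0\big((F\otimes\Sym^{q-1}Q)(j\omega)\big)\to H^0\big((\Sym^qQ)(j\omega)\big).
\end{equation}

\medskip{\it Step 2: the cokernel is non-zero.}
Put $r_i:=p_i\lceil j/p_i\rceil-j$. Then $0\le r_i<p_i$ and $qc+j\omega=\sum_ir_ix_i$. By \eqref{normal form}, the target of \eqref{jacobian} is
\[X_1^{r_1}\cdots X_n^{r_n}\cdot\bC[y_1,\dots,y_m]_q,\]
where $y_1,\dots,y_m$ is the standard basis of $Q$.

The $i$-th summand of the source is a sum of copies of $R_x$ with $x=\sum_lr_lx_l+x_i-c$. By \eqref{normal form}, it is non-zero exactly when $r_i=p_i-1$, that is, when $i\in J$. In that case its image consists of the multiples of the linear form $\ell_i:=\sum_a\lambda_{ai}y_a$. Hence the cokernel is the degree $q$ part of $\bC[y_1,\dots,y_m]/(\ell_i\mid i\in J)$. This is non-zero because $|J|<m$.

\medskip{\it Step 3: the contradiction.}
The bundle $\bigwedge^qK$ is an extension of $\bigwedge^q\Theta$ by $\bigwedge^{q-1}\Theta$. So $H^q((\bigwedge^a\Theta)(j\omega))\ne0$ for $a=q$ or $a=q-1$. This contradicts Proposition \ref{HH vanishing}.

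For the last assertion, take $j=N$. Then $q=\kappa$ and $J$ is empty.
\end{proof}

\section{Examples and problems}
\subsection{Examples}
We first complete the proof of Theorem \ref{intro coprime}.

\begin{eg}\label{sylvester}
Let $s_1:=2$ and $s_{i+1}:=s_1\cdots s_i+1$ be Sylvester's sequence, and put $P:=s_1\cdots s_{d+1}$. By induction, $\sum_{i=1}^{d+1}1/s_i=1-1/P$. The weights
\[(s_1,\dots,s_{d+1},P-1)\]
are pairwise coprime, and their reciprocals add up to $1+1/(P(P-1))$. Thus $\kappa=1$, and Theorem \ref{coprime} applies. For $d=2$ and $d=3$, the weights are $(2,3,7,41)$ and $(2,3,7,43,1805)$.
\end{eg}

\begin{eg}[planes]
In each of the following sequences, $\kappa=1$ and the last weight is coprime to the other three:
\begin{gather*}
(2,3,7,41),\quad(2,3,8,23),\quad(2,3,9,17),\quad(2,3,11,13),\quad(2,4,5,19),\\
(2,4,6,11),\quad(2,4,7,9),\quad(2,5,5,9),\quad(3,3,4,11),\quad(3,3,5,7).
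\end{gather*}
By Theorem \ref{even}, these Fano planes are not $2$-VB finite and have no $2$-tilting bundle.
\end{eg}

\begin{eg}[infinite families]
Let $d\ge3$ and $p\ge d+1$, and consider the $d+2$ weights $(d+1,\dots,d+1,p)$. Then $\bX$ is Fano. For $j=d+1$, we have $q=1$ and $J=\emptyset$ in Theorem \ref{tilting bound}. So (d) fails for every $p$.

If $d+1$ divides $p$, then $\kappa=1$. In this case (b) fails by Theorem \ref{CM bound}, and for even $d$ also (c) fails by Theorem \ref{even}.
\end{eg}

\begin{eg}[weight two]
Consider $\mathbb P^3$ with $n\ge5$ planes of weight $2$. It is Fano for $n\le7$, and among these values it is $3$-CM finite exactly for $n\le6$. For $n=7$, it has no $3$-tilting object.
\end{eg}

\subsection{Problems}\label{problems}
The proof of Proposition \ref{no lift} needs $d$ to be even, because Eisenbud operators have degree two. For odd $d$, our only counterexamples to (c) are those of Theorem \ref{coprime}.

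\begin{ques}
Let $\bX$ be Fano and $d$-VB finite. Does $2\kappa\ge d$ hold? More generally, are conditions (b), (c) and (d) of Conjecture \ref{conj} equivalent?
\end{ques}

For $d=2$, the inequalities of Theorem \ref{intro bound} hold for all Fano weights, so they are not sufficient. All the planes which we exclude have $\kappa=1$.

\begin{ques}
Which Fano Geigle--Lenzing projective planes have a $2$-tilting bundle? Are there only finitely many weight sequences without one?
\end{ques}

\end{document}
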